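\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\Sig}{\Sigma}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\shift}{\mathrm{shift}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\qedb}{\hfill$\blacksquare$}

\title{Permutation Groups and the Quotient Complexity of Cyclic Shift
over Two Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The cyclic shift of a language $L$ consists of the words $yx$ such that
$xy\in L$. For binary languages accepted by deterministic automata with $n$
states, its worst-case quotient (state) complexity was known only to be
$2^{\Theta(n^2)}$. We prove that this complexity is
$(\frac14+o(1))\,n!\,2^{n(n-1)}$. The witnesses are explicit automata whose
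two letters generate the symmetric group, and every binary automaton with a
letter that is not a permutation falls short by an exponential factor.
We also show that a third letter multiplies the complexity by
$2^{n+\Theta(\log^2 n)}$, and that further letters contribute at most a
polynomial factor.
\end{abstract}

\section{Motivation}

The \emph{quotient complexity}~\cite{Brz10} of a regular language
$L\subseteq\Sig^*$ counts the distinct sets $w^{-1}L=\{z\colon wz\in L\}$.
It coincides with the \emph{state complexity} of $L$, the size of the smallest
complete deterministic finite automaton (DFA) for $L$, and we call it simply
\emph{complexity}. The \emph{cyclic shift} of $L$ is
\[
\shift(L)=\{yx\colon xy\in L\}.
\]
Let $\cs_k(n)$ be the largest complexity of $\shift(L)$, where $L$ ranges over
the languages accepted by $n$-state DFAs with $k$ letters.
Logarithms are to base 2.

Cyclic shift is one of the operations in Maslov's paper of 1970~\cite{Mas70},
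where the study of the complexity of operations began. Maslov proved an upper
bound of the form $2^{n^2+n\log n-O(1)}$, and a lower bound that uses an
alphabet growing with $n$. Jir\'askov\'a and Okhotin~\cite{JiOk08} showed that
four letters already give $2^{n^2+n\log n-O(n)}$. For two and three letters
they obtained $2^{\Theta(n^2)}$, which leaves even the constant in the exponent
undetermined; see also the survey~\cite{GMRY17}.

Small alphabets are difficult for the following reason. An automaton for
$\shift(L)$ remembers a transformation and a set of pairs of states, and every
letter that is read may put a new pair into the set. To reach many sets, one
must rearrange the states freely while inserting almost nothing. With a large
alphabet, separate letters can be reserved for rearranging and for inserting.
Two letters have to do both jobs at once.

Our main result determines the binary case asymptotically, including the
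constant factor. A \emph{permutation DFA} is one in which every letter permutes
the states.

\begin{theorem}
\label{thm:two}
As $n\to\infty$,
\[
\cs_2(n)=\Bigl(\frac14+o(1)\Bigr)\,n!\,2^{n(n-1)}.
\]
The same formula gives the largest complexity of the cyclic shift for
$n$-state permutation DFAs over any alphabet with at least two letters.
If a binary $n$-state DFA is not a permutation DFA, then the cyclic shift of
its language has complexity at most $n!\,2^{n^2-2n+O(\log^2n)}$.
\end{theorem}

In particular, two letters exceed the four-letter lower bound of~\cite{JiOk08}
by a factor asymptotic to $n2^{2n-4}$. Adding one letter to the same witnesses
settles the ternary case up to a polynomial factor.

\begin{theorem}
\label{thm:three}
We have $\cs_3(n)=n!\,2^{n^2}\,n^{2\log n+O(1)}$, and
$\cs_k(n)\le n^{O(1)}\cs_3(n)$ uniformly in $k$.
\end{theorem}

The lower bounds need a reachability argument and a distinguishability
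argument, and both come from one lemma. We set five states aside and let only
pairs of these be inserted while the other states are rearranged. The
transformations allowed by this rule form a subdirect product of a dihedral
group and a symmetric group, so they include all even permutations of the
other states. By changing the five states along the way, we realize any
permutation together with almost any set of pairs.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:upper} proves
the upper bounds. The witnesses and the main lemma appear in
Section~\ref{sec:reach}, and Section~\ref{sec:dist} treats distinguishability.
Theorems~\ref{thm:two} and~\ref{thm:three} are proved in
Sections~\ref{sec:two} and~\ref{sec:three}. Section~\ref{sec:conc} lists what
remains open.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Transformations and Groups}

Throughout, $Q$ is a set with $n$ elements. Transformations act on the right,
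so $qfg=(qf)g$; they act on pairs coordinatewise and on sets elementwise.
The \emph{deficiency} of $f\colon Q\to Q$ is $n-|Qf|$. The deficiency of a
product is at most the sum of the deficiencies of its factors.
The \emph{kernel} of $f$ is the partition of $Q$ into the non-empty preimages
of points.

For $X\subseteq Q$, we write $X^{(2)}$ for the set of ordered pairs of distinct
elements of $X$. The symmetric and alternating groups $\Sym(X)$ and $\Alt(X)$
are regarded as fixing $Q\setminus X$ pointwise. If $|X|\ge7$, then $\Alt(X)$
is 5-transitive on $X$, and it is the derived subgroup both of $\Sym(X)$ and
of itself. We also use Jordan's theorem that a doubly transitive group on $X$
containing a 3-cycle contains $\Alt(X)$~\cite[Theorem~3.3A]{DiMo96}.

We view a relation $R\subseteq Q\times Q$ as a matrix: its \emph{row} $q$ is
$\{p\colon(q,p)\in R\}$ and its \emph{column} $p$ is $\{q\colon(q,p)\in R\}$.
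The Frobenius--K\"onig theorem~\cite{BrRy91} states that, if $|U|=|V|=r$ and
$Z\subseteq U\times V$, then there is a perfect matching between $U$ and $V$
disjoint from $Z$, unless $Z$ contains a block $A\times B$ with $|A|+|B|=r+1$.

\subsection{Automata and Configurations}

Let $\cD=(Q,\Sig,\delta,s,F)$ be a complete DFA with initial state $s$ and
language $L$. A word $w$ induces a transformation $\delta_w$, and we abbreviate
$q\delta_w$ to $qw$. Define
\[
R(w)=\{(q,p)\colon w=yx \text{ for some } x,y\in\Sig^* \text{ with }
qy\in F \text{ and } sx=p\}.
\]
The \emph{configuration} of $w$ is the pair $(\delta_w,R(w))$, and a pair of
this form is called \emph{reachable}. A word $w$ belongs to $\shift(L)$ exactly
when $(q,q)\in R(w)$ for some $q$. A factorization of $wz$ cuts either $w$ or
$z$, and so
\begin{equation}
\label{eq:step}
R(wz)=\{(q,pz)\colon(q,p)\in R(w)\}\cup\{(q,p)\colon(qw,p)\in R(z)\}.
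\end{equation}
Hence the configuration of $w$ determines the quotient $w^{-1}\shift(L)$, and
the complexity of $\shift(L)$ is at most the number of reachable
configurations. Two reachable configurations are \emph{distinguishable} if they
determine different quotients.

\subsection{Earlier Results}

Configurations are the states of the usual DFA for cyclic
shift~\cite{JiOk08,Mas70}, in different notation. The plan of proving lower
bounds by permuting states and inserting pairs also comes from those papers.
Their bounds, which our proofs do not use, are as follows.

\begin{proposition}[Maslov; Jir\'askov\'a and Okhotin]
For every $k$ we have $\cs_k(n)\le(n2^n-2^{n-1})^n$. For all large $n$ we have
$\cs_4(n)\ge(n-1)!\,2^{(n-1)(n-2)}$. Both $\cs_2(n)$ and $\cs_3(n)$ are
$2^{\Theta(n^2)}$.
\end{proposition}

\section{Upper Bounds}
\label{sec:upper}

\begin{proposition}
\label{prop:perm}
A permutation DFA with $n\ge3$ states has at most
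$(n!+(n-2)!)\,2^{n^2-n-2}$ reachable configurations.
\end{proposition}
\begin{proof}
Let $(f,R)$ be the configuration of $w$. Given $f$, the relation $R$ is
determined by
\begin{align*}
X&=\{(q,pf^{-1})\colon(q,p)\in R\}\\
 &=\{(q,r)\colon qy\in F \text{ and } ry=s \text{ for some prefix } y
 \text{ of } w\}.
\end{align*}
If $F\subseteq\{s\}$, then $X$ lies in the diagonal, and there are at most
$n!\,2^n$ configurations. Otherwise fix $t\in F\setminus\{s\}$.

The set $X\cap Q^{(2)}$ determines $X$. Indeed, if $s\notin F$, then $X$
avoids the diagonal. If $s\in F$, then $(r,r)\in X$ if and only if $ry=s$ for
some prefix $y$. This in turn holds if and only if $(q,r)\in X$ for some
$q\ne r$, since we may take $q=t\delta_y^{-1}$.

The prefixes $\eps$ and $w$ show that $X$ contains $(t,s)$ and $(t,s)f^{-1}$.
These pairs are distinct for all but $(n-2)!$ permutations $f$. Thus there are
at most $2^{n^2-n-2}$ choices of $X$ in general, and twice as many for the
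exceptional $f$.
\qed
\end{proof}

If $\delta_w$ is not a permutation, then some columns of $R(w)$ are formed only
after states have been merged, and they cannot separate those states.

\begin{lemma}
\label{lem:chain}
Let $(f,R)$ be a reachable configuration of any DFA, and let $f$ have
deficiency $j$. Then there are partitions $\kappa_0,\dots,\kappa_j$ of $Q$ and
an enumeration $p_1,\dots,p_j$ of $Q\setminus Qf$ such that:
\begin{enumerate}
\item $\kappa_0$ consists of singletons, $\kappa_j$ is the kernel of $f$, and
$\kappa_i$ is obtained from $\kappa_{i-1}$ by merging two classes;
\item column $p_i$ of $R$ is a union of classes of $\kappa_i$, for
$1\le i\le j$.
\end{enumerate}
For given $j$, there are at most $n!\,n^{2j}$ choices of $f$, the partitions
and the enumeration.
\end{lemma}
\begin{proof}
Let $(f,R)$ be the configuration of $w$. The kernels of the prefixes of $w$
form a chain, and we refine it to a chain $\kappa_0,\dots,\kappa_j$ as in
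Part~1. For $1\le i\le j$, write $w=y_ix_i$, where $y_i$ is the longest prefix
of deficiency less than $i$. Put $U_i=Q\setminus Qx_i$. Then
$|U_i|\ge j-i+1$ and $U_i\subseteq Q\setminus Qf$.

Suppose that $p\in U_i$, $w=yx$ and $sx=p$. Then $x_i$ is not a suffix of $x$,
so $y$ is longer than $y_i$. The kernel of $\delta_y$ is therefore $\kappa_h$
for some $h\ge i$, and $\{q\colon qy\in F\}$ is a union of classes of
$\kappa_i$. Hence so is column $p$. The bound on $|U_i|$ lets us choose distinct
elements $p_j\in U_j,\dots,p_1\in U_1$, in this order.

There are at most $n^{2j}$ chains, $n!/j!$ transformations with kernel
$\kappa_j$, and $j!$ enumerations.
\qed
\end{proof}

\begin{corollary}
\label{cor:all}
We have $\cs_k(n)=O(n!\,2^{n^2}n^{2\log n})$, uniformly in $k$.
\end{corollary}
\begin{proof}
Column $p_i$ has at most $2^{n-i}$ possible values. So the number of reachable
configurations is at most
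\[
\sum_{j\ge0}n!\,n^{2j}\,2^{n^2-j(j+1)/2}
\le n!\,2^{n^2}n^{2\log n}\sum_{j\ge0}2^{-(j-2\log n)^2/2},
\]
and the last sum is bounded.
\qed
\end{proof}

Over two letters, a letter that is not a permutation is costly. Its first
occurrence makes one row almost redundant, and its last occurrence does the
same to one column.

\begin{proposition}
\label{prop:singular}
A binary DFA that is not a permutation DFA has at most
$n!\,2^{n^2-2n+O(\log^2n)}$ reachable configurations.
\end{proposition}
\begin{proof}
At most one letter induces a permutation. If there is such a letter, call it
$a$ and put $\alpha=\delta_a$. If not, let $\alpha$ be the identity and take
all powers of $a$ below to be empty. For a transformation $f$, a state $q$ and
$\ell\ge0$, put
\[
D(f,q,\ell)=\{s\alpha^{-i}f\colon 0\le i\le\ell,\ q\alpha^i\in F\}.
\]
If $a^\ell$ is a prefix of $w$ and $f=\delta_w$, then this is the part of row
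$q$ of $R(w)$ that comes from factorizations $w=yx$ with $|y|\le\ell$. For
fixed $f$ and $q$ the set grows with $\ell$, so it takes at most $n+1$ values.
For $w=a^\ell$ the whole relation $R(w)$ grows with $\ell$ in this way, and so
these words give at most $n!\,(n^2+1)$ configurations.

Now let $w$ contain a letter that is not a permutation. Let $(f,R)$ be its
configuration, and let $j\ge1$ be the deficiency of $f$. Fix the data of
Lemma~\ref{lem:chain}.

Write $w=a^\ell cw'$, where the letter $c$ is not a permutation. Some distinct
states $q_1,q_2$ are merged by $a^\ell c$. Factorizations with $|y|>\ell$
contribute the same set $Z$ to rows $q_1$ and $q_2$. These rows are therefore
$D(f,q_1,\ell)\cup Z$ and $D(f,q_2,\ell)\cup Z$. There are at most
$n^2(n+1)^22^n$ choices for $q_1$, $q_2$ and the two rows.

Next write $w=w''c'a^h$, where the letter $c'$ is not a permutation, and choose
$p_0\notin Qc'a^h$. If $w=yx$ and $sx=p_0$, then $x=a^i$ with $i\le h$. Thus
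column $p_0$ equals
\[
\{q\colon qf\alpha^{-i}\in F \text{ for some } i\le h \text{ with }
s\alpha^i=p_0\}.
\]
For fixed $f$ and $p_0$ this set grows with $h$. So there are at most $n(n+1)$
choices for $p_0$ and its column.

It remains to specify the other $n-1$ columns on the other $n-2$ rows. Each has
at most $2^{n-2}$ values, and column $p_i$ has at most $2^{n-i}$. At most one
of $p_1,\dots,p_j$ equals $p_0$, and $\sum_{i=1}^j(i-2)-j=(j^2-5j)/2$. This
leaves at most $2^{(n-1)(n-2)-(j^2-5j)/2}$ choices. In all, the number of these
configurations is at most
\[
(n+1)^6\,n!\,2^{n^2-2n+2}\sum_{j\ge1}n^{2j}2^{-(j^2-5j)/2},
\]
and the sum is $2^{O(\log^2n)}$.
\qed
\end{proof}

\section{Reachability}
\label{sec:reach}

From now on $n\ge20$, $m=n-2$ and $Q=\mathbb Z_m\cup\{s,t\}$. The initial state
is $s$ and the only final state is $t$. The DFA $\cB_n$ has the two letters
\[
a\colon(0,1,\dots,m-1),\qquad b\colon(t,0)(s,1)\,\beta,
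\]
where
\[
\beta=\begin{cases}
(3,4,\dots,m-2)&\text{if $n$ is even,}\\
(3,4)(5,6,\dots,m-2)&\text{if $n$ is odd.}
\end{cases}
\]
In both cases $b$ induces an odd permutation. The DFA $\cT_n$ has the same
letters $a$ and $b$, and a third letter $c$ that sends $3$ to $4$ and fixes all
other states. Both DFAs are minimal, since $a$ and $b$ generate a transitive
group and there is one final state.

The \emph{trail} of a word $z\in\{a,b\}^*$ is the set of pairs that pass
through $(t,s)$ while $z$ is read:
\[
Y(z)=\{(t,s)\delta_y^{-1}\colon y\text{ is a prefix of }z\}\subseteq Q^{(2)}.
\]
Thus $R(z)=\{(q,pz)\colon(q,p)\in Y(z)\}$. Let $(f,R)$ be the configuration of
a word $w$ in $\cB_n$ or $\cT_n$, and let $\zeta=\delta_z$.
By~\eqref{eq:step}, the configuration of $wz$ is
\begin{equation}
\label{eq:conf}
\bigl(f\zeta,\ \{(q,p\zeta)\colon(q,p)\in R\text{ or }(qf,p)\in Y(z)\}\bigr).
\end{equation}

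Let $a^{-1}$ and $b^{-1}$ denote the shortest positive powers of $a$ and $b$
that induce the inverse permutations. Define the word $z^{-1}$ by the rule
$(zz')^{-1}=(z')^{-1}z^{-1}$. For $i\ge1$ we have $Y(a^i)=\{(t,s)\}$ and
$Y(b^i)=\{(t,s),(0,1)\}$. Moreover,
\begin{equation}
\label{eq:trail}
Y(zz')=Y(z)\cup Y(z')\delta_z^{-1},\qquad Y(z^{-1})=Y(z)\delta_z.
\end{equation}
The first identity is immediate. The second holds for letters, and follows in
general from the first by induction.

Partition $Q$ into
\[
H=\{t,s,0,1,2\}\quad\text{and}\quad O=\{3,4,\dots,m-1\}.
\]
Let $b'$ be the word $a^{-1}ba$. It induces $(t,1)(s,2)\beta'$, where $\beta'$
is obtained from $\beta$ by adding 1 to every entry, and its trail is
$\{(t,s),(1,2)\}$. We call a concatenation of copies of $b$ and $b'$
\emph{quiet}. A quiet word preserves $H$ and $O$, and by~\eqref{eq:trail} its
trail lies in $H^{(2)}$. Let $G$ be the group of permutations induced by quiet
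words.

The group $G$ acts on $H$ and on $O$, and we need the two actions to be almost
independent. We examine $G$ through its two projections, as Bell, Brzozowski,
Moreira and Reis~\cite{BBMR14} do for the transition group of a direct product
of automata.

\begin{lemma}
\label{lem:group}
The group $G$ contains $\Alt(O)$. It acts transitively on each of $H\times O$,
$O\times H$ and $O^{(2)}$.
\end{lemma}
\begin{proof}
The projection of $G$ to $\Sym(H)$ is generated by the involutions $(t,0)(s,1)$
and $(t,1)(s,2)$. It is transitive and dihedral, so its second derived subgroup
is trivial.

The projection of $G$ to $\Sym(O)$ is $P=\langle\beta,\beta'\rangle$. We claim
that $P=\Sym(O)$. Suppose that $n$ is even. Then $P$ is transitive, and $\beta$
fixes $m-1$ and cycles the rest of $O$; hence $P$ is doubly transitive. It
contains the 3-cycle $\beta(\beta')^{-1}=(3,m-1,m-2)$ and the odd permutation
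$\beta$, so Jordan's theorem proves the claim. Suppose that $n$ is odd. Then
the long cycles of $\beta$ and $\beta'$ have odd length. Hence $P$ contains
$(3,4)$ and $(4,5)$, and also $(5,\dots,m-2)$ and $(6,\dots,m-1)$. Conjugation
gives $(4,i)$ for every $i\in O\setminus\{4\}$, and the claim follows again.

The second derived subgroup of $G$ thus fixes $H$ pointwise and projects onto
$\Alt(O)$; that is, it equals $\Alt(O)$. The transitivity statements follow,
since $G$ is transitive on $H$.
\qed
\end{proof}

\begin{lemma}
\label{lem:touch}
For each $(x,y)\in Q^{(2)}\setminus H^{(2)}$ there is a word $z\in\{a,b\}^*$
that induces the identity and satisfies
$(x,y)\in Y(z)\subseteq H^{(2)}\cup\{(x,y)\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:group}, some quiet word $u$ sends $(x,y)$ to one of $(3,4)$,
$(2,3)$ and $(m-1,0)$. Call this pair $(i,i+1)$, and put $v=ua^{-i}b$. Then
$Y(v)=Y(u)\cup\{(x,y)\}$. Take $z=vv^{-1}$, which has the same trail as $v$
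by~\eqref{eq:trail}.
\qed
\end{proof}

We next bring five new states into $H$. For $i\in\mathbb Z_m$, put
\[
P_i=\{i,i+1,i+5,i+6,i+7\},\qquad e_i=a^{-i}ba^{-6},\qquad
\theta_i=\delta_{e_i}.
\]
The word $e_i$ sends the listed elements of $P_i$ to $t,s,0,1,2$ respectively.
Hence
\begin{equation}
\label{eq:switch}
P_i\theta_i=H\quad\text{and}\quad Y(e_i)=\{(t,s),(i,i+1)\}.
\end{equation}
Note that $P_3\subseteq O$.

\begin{lemma}
\label{lem:swap}
Let $\eta\in\Sym(Q)$, and suppose that $K=H\eta^{-1}$ is disjoint from $H$.
If $H^{(2)}\cup K^{(2)}\subseteq X\subseteq Q^{(2)}$, then some word in
$\{a,b\}^*$ induces $\eta$ and has trail $X$.
\end{lemma}
\begin{proof}
Let $i\in\{0,1\}$. Both $Kb^i$ and $K\eta\theta_3^{-1}=P_3$ lie in $O$. Since
$\Alt(O)$ is 5-transitive, there is $\gamma_i\in\Alt(O)$ such that
$g_i=\delta_b^i\gamma_i\in G$ satisfies $kg_i\theta_3=k\eta$ for all $k\in K$.
Then $(g_i\theta_3)^{-1}\eta$ fixes $H$ pointwise. As $\delta_b$ is odd, this
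permutation is even for one value of $i$. For that value, put $g=g_i$ and
$g'=(g\theta_3)^{-1}\eta\in\Alt(O)$. Choose quiet words $u$ and $u'$ that
induce $g$ and $g'$.

Let $z_1$ be the concatenation of the words of Lemma~\ref{lem:touch} for all
pairs in $X\setminus H^{(2)}$. Let $z_2$ be the corresponding concatenation for
the pairs in $H^{(2)}g\theta_3$. The lemma applies to these pairs because
$Hg\theta_3$ is disjoint from $Kg\theta_3=H$. The word
\[
z=z_1\,u\,e_3\,z_2\,u'
\]
induces $g\theta_3g'=\eta$. We compute its trail by~\eqref{eq:trail}.
The factor $z_1u$ contributes all of $X\setminus H^{(2)}$ and otherwise only
pairs in $H^{(2)}$. The factor $e_3$ contributes $(t,s)g^{-1}\in H^{(2)}$ and
$(3,4)g^{-1}\in K^{(2)}$. The factor $z_2u'$ contributes all of $H^{(2)}$ and
otherwise only pairs in $H^{(2)}(g\theta_3)^{-1}=K^{(2)}$. So $Y(z)=X$.
\qed
\end{proof}

The trail of a word inducing $\zeta$ always contains $(t,s)$ and
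$(t,s)\zeta^{-1}$. Our main lemma shows that little else is required.

\begin{lemma}
\label{lem:main}
Let $\zeta\in\Sym(Q)$, and let $Y\subseteq Q^{(2)}$ contain $(t,s)$ and
$(t,s)\zeta^{-1}$. Suppose that for some $i,j\in\mathbb Z_m$ the sets $A=P_i$
and $B=P_j\zeta^{-1}$ are disjoint and satisfy
$A^{(2)}\cup B^{(2)}\subseteq Y$. Then some word in $\{a,b\}^*$ induces $\zeta$
and has trail $Y$.
\end{lemma}
\begin{proof}
Put $\eta=\theta_i^{-1}\zeta\theta_j$. By~\eqref{eq:switch} we have
$H=A\theta_i$ and $H\eta^{-1}=B\theta_i$, and these sets are disjoint.
Lemma~\ref{lem:swap} gives a word $z$ that induces $\eta$ and has trail
$Y\theta_i$. The word $e_ize_j^{-1}$ induces $\zeta$. By~\eqref{eq:trail}, its
trail is
\[
Y(e_i)\cup Y\cup Y(e_j)\zeta^{-1}.
\]
By~\eqref{eq:switch} and the hypotheses, the first and last sets lie in $Y$.
\qed
\end{proof}

\section{Distinguishability}
\label{sec:dist}

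Call $R\subseteq Q\times Q$ \emph{sparse} if every block $A\times B$, with
$A,B$ non-empty and $|A|+|B|=n$, contains more than 100 pairs outside $R$.
Sparseness is preserved by taking subsets and by permuting columns.

\begin{lemma}
\label{lem:sparse}
Let $E\subseteq Q\times Q$ have at most $\log^3n$ elements. Let $R$ be a random
relation in which the pairs outside $E$ are present independently, each with
probability at most $1/2$. Then $R\cup E$ is sparse with probability $1-o(1)$,
uniformly in $E$ and in the probabilities.
\end{lemma}
\begin{proof}
There are at most $2n^{2k}$ blocks whose shorter side has size $k$, and each
has at least $kn/2$ pairs. In such a block, a set of at most 100 pairs can be
chosen in at most $n^{200}$ ways. All the other pairs lie in $R\cup E$ with
probability at most $2^{100+|E|-kn/2}$. The probability of failure is therefore
at most
\[
2^{101+|E|}\,n^{200}\sum_{k\ge1}\bigl(n^22^{-n/2}\bigr)^k=o(1).
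\]
\qed
\end{proof}

\begin{proposition}
\label{prop:dist}
Let $(f,R)$ and $(f',R')$ be distinct reachable configurations of $\cB_n$, or
of $\cT_n$. Suppose that $R$ and $R'$ are sparse, and that all kernel classes
of $f$ and $f'$ have at most two elements. Then the two configurations are
distinguishable.
\end{proposition}
\begin{proof}
By~\eqref{eq:conf}, a word $z\in\{a,b\}^*$ inducing $\zeta$ is accepted from
$(f,R)$ if and only if
\begin{equation}
\label{eq:accept}
(p\zeta,p)\in R\quad\text{or}\quad(p\zeta f,p)\in Y(z)
\qquad\text{for some }p\in Q.
\end{equation}
We claim that for every $(q_0,p_0)\notin R$ there is a word $z$, rejected from
$(f,R)$, whose permutation $\zeta$ satisfies $p_0\zeta=q_0$ and whose trail is
\[
Y=\{(r,p)\in Q^{(2)}\colon r\ne p\zeta f\}.
\]

Choose $i$ and $j$ with $p_0\notin P_i$ and $q_0\notin P_j$, and put
\[
Z=\bigl(P_if^{-1}\times P_i\bigr)\cup\bigl(P_j\times(P_jf\cup P_i)\bigr),
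\]
where $P_if^{-1}$ is the full preimage. Then $|Z|\le100$ and
$(q_0,p_0)\notin Z$. Since $R$ is sparse, $R\cup Z$ contains no block
$A\times B$ with $A,B$ non-empty and $|A|+|B|=n$. Apply the Frobenius--K\"onig
theorem to $(Q\setminus\{q_0\})\times(Q\setminus\{p_0\})$ and add the pair
$(q_0,p_0)$. This gives a permutation $\zeta$ such that $p_0\zeta=q_0$ and
\begin{equation}
\label{eq:avoid}
(p\zeta,p)\notin R\cup Z\qquad\text{for all }p\in Q.
\end{equation}

We check that $\zeta$ and $Y$ satisfy the hypotheses of Lemma~\ref{lem:main}.
As $(f,R)$ is reachable, $R$ contains $(t,sf)$ and every pair $(q,s)$ with
$qf=t$. So~\eqref{eq:avoid} gives $t\zeta^{-1}\ne sf$ and $s\zeta f\ne t$,
which say that $(t,s)\zeta^{-1}$ and $(t,s)$ lie in $Y$. If $p\in P_i$, then
$p\zeta f\notin P_i$ by~\eqref{eq:avoid}; hence $P_i^{(2)}\subseteq Y$.
Again by~\eqref{eq:avoid}, the set $B=P_j\zeta^{-1}$ is disjoint from $P_i$ and
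from $P_jf=B\zeta f$; hence $B^{(2)}\subseteq Y$. Lemma~\ref{lem:main} now
supplies $z$. Neither alternative in~\eqref{eq:accept} holds, so the claim is
proved.

If $R\ne R'$, we may assume that there is a pair $(q_0,p_0)\in R'\setminus R$.
The word given by the claim is accepted from $(f',R')$, by the first
alternative in~\eqref{eq:accept} with $p=p_0$.

If $R=R'$, choose $q_0$ with $q_0f\ne q_0f'$. Since $R$ is sparse, there is
$p_0\ne q_0f'$ with $(q_0,p_0)\notin R$. The trail of the word given by the
claim contains $(q_0f',p_0)=(p_0\zeta f',p_0)$. So this word is accepted from
$(f',R')$, by the second alternative.
\qed
\end{proof}

\section{Two Letters}
\label{sec:two}

\begin{proposition}
\label{prop:two}
The cyclic shift of the language of $\cB_n$ has complexity at least
$(1-o(1))\,n!\,2^{n^2-n-2}$.
\end{proposition}
\begin{proof}
Fix $\zeta\in\Sym(Q)$. Choose $Y$ uniformly from the subsets of $Q^{(2)}$ that
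contain $(t,s)$ and $(t,s)\zeta^{-1}$. There are at least $2^{n^2-n-2}$ such
subsets.

Call a five-element set $A$ \emph{complete} if $A^{(2)}\subseteq Y$; this has
probability at least $2^{-20}$. The sets $P_{8h}$, for
$0\le h<\lfloor m/8\rfloor$, are pairwise disjoint, so they are complete
independently of one another. The same is true of the sets $P_{8h}\zeta^{-1}$.
With probability $1-o(1)$, at least six sets of the first family are complete,
and so is at least one set $B$ of the second. One of the six is disjoint from
$B$. By Lemma~\ref{lem:main}, the configuration
\[
\bigl(\zeta,\ \{(q,p\zeta)\colon(q,p)\in Y\}\bigr)
\]
is then reachable. Its relation is sparse with probability $1-o(1)$, by
Lemma~\ref{lem:sparse} with $E$ consisting of the forced pairs, of which there
are at most two.

These estimates are uniform in $\zeta$, and different choices of $(\zeta,Y)$
give different configurations. Proposition~\ref{prop:dist} completes the proof.
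\qed
\end{proof}

Theorem~\ref{thm:two} now follows. Propositions~\ref{prop:perm}
and~\ref{prop:two} give the formula for permutation DFAs, since letters that
induce the identity can be added to $\cB_n$ without lowering the complexity.
Proposition~\ref{prop:singular} gives the bound for all other binary DFAs, and
that bound is $o(n!\,2^{n^2-n})$.

\begin{remark}
The constant $\frac14$ comes from the two pairs that every word must insert,
one at its start and one at its end. The proofs show that these two pairs and
the diagonal are, asymptotically, the only constraints.
\end{remark}

\section{Three Letters}
\label{sec:three}

The letter $c$ removes the constraint on the diagonal. It also lets us reach
configurations of the shape allowed by Lemma~\ref{lem:chain}.

Consider a reachable configuration $(f,R)$ of $\cT_n$ in which $f$ fixes $H$
pointwise and maps $O$ into $O$. We disregard the entries of $R$ in
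$H\times H$. The initial configuration is then the identity with the empty
relation. By~\eqref{eq:step}, \eqref{eq:conf} and Lemmas~\ref{lem:group}
and~\ref{lem:touch}, the following operations lead to reachable configurations
of the same kind.
\begin{itemize}
\item \emph{Permute} by $\gamma\in\Alt(O)$: replace $f$ by $f\gamma$, and move
each column $p$ to $p\gamma$. This is done by a quiet word.
\item \emph{Insert} $(x,y)\in Q^{(2)}\setminus H^{(2)}$: add to column $y$ all
states $q$ with $qf=x$. This is done by the word of Lemma~\ref{lem:touch}.
\item \emph{Merge} $x$ into $y$, for distinct $x,y\in O$: add column $x$ to
column $y$, empty column $x$, and follow $f$ by the transformation $[x\to y]$
that sends $x$ to $y$ and fixes everything else. This is done by permuting
$(x,y)$ to $(3,4)$, reading $c$, and permuting back.
\end{itemize}

\begin{lemma}
\label{lem:three}
Let $j\ge1$, let $x_1,y_1,\dots,x_j,y_j$ be distinct elements of $O$, and put
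$f_0=[x_1\to y_1]\cdots[x_j\to y_j]$. Let
$R_0\subseteq(Q\times Q)\setminus(H\times H)$ be such that, whenever
$\ell\le i$, column $x_i$ contains both or neither of $x_\ell$ and $y_\ell$.
Then $\cT_n$ has a reachable configuration $(f_0,R)$ with
$R\setminus(H\times H)=R_0$.
\end{lemma}
\begin{proof}
We perform stages $\ell=1,\dots,j$. At the start of stage $\ell$, each of
$x_\ell$ and $y_\ell$ is its own unique preimage, and columns
$x_\ell,\dots,x_j$ are empty. Insert all pairs of $R_0$, other than
$(y_\ell,y_\ell)$, that lie in rows $x_\ell,y_\ell$ and outside columns
$x_\ell,\dots,x_j$. If $(y_\ell,y_\ell)\in R_0$, insert $(y_\ell,x_\ell)$ as
well. Then merge $x_\ell$ into $y_\ell$.

After stage $j$ the transformation is $f_0$, and column $x_j$ is empty. Rows
$x_\ell$ and $y_\ell$ agree with $R_0$ outside columns $x_\ell,\dots,x_j$, and
have no entries in those columns. All other rows are empty.

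Now take in turn each $q\in O\setminus\{x_1,y_1,\dots,x_j,y_j\}$ with
$(q,q)\in R_0$. Insert $(q,x_j)$ and merge $x_j$ into $q$. This adds $(q,q)$
and leaves column $x_j$ empty. It does not change $f_0$, because
$x_j\notin Qf_0$.

Two kinds of pairs of $R_0$ are still missing. Those in rows other than
$x_1,y_1,\dots,x_j,y_j$ are off the diagonal, and we insert them directly. The
rest form sets $\{x_\ell,y_\ell\}\times\{x_i\}$ with $\ell\le i$, and such a
set is added by inserting $(y_\ell,x_i)$.
\qed
\end{proof}

\begin{proposition}
\label{prop:three}
The cyclic shift of the language of $\cT_n$ has complexity at least
$n!\,2^{n^2}n^{2\log n-O(1)}$.
\end{proposition}
\begin{proof}
Let $n$ be large and $j=\lfloor2\log n\rfloor$. There are at least
$(n/2)^{2j}$ sequences $x_1,y_1,\dots,x_j,y_j$. For each of them,
Lemma~\ref{lem:three} allows $2^{n^2-25-j(j+1)/2}$ relations $R_0$.

Say that a column \emph{splits} the $\ell$th pair if it contains exactly one of
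$x_\ell$ and $y_\ell$. Keep only those $R_0$ in which column $x_i$ splits the
$\ell$th pair whenever $\ell\in\{i+1,i+2\}$ and $\ell\le j$. They form a
fraction at least $4^{-j}$ of the total. In a uniformly chosen relation of this
kind, the entries outside
\[
E=(H\times H)\cup\bigl(\{x_1,y_1,\dots,x_j,y_j\}\times\{x_1,\dots,x_j\}\bigr)
\]
are independent and uniform. By Lemma~\ref{lem:sparse}, $R_0\cup E$ is sparse
for at least half of these relations, and we keep only those. Apply
Lemma~\ref{lem:three}, and then permute by any of the $(n-5)!/2$ elements
$\gamma\in\Alt(O)$. The resulting configuration $(f,R)$ is reachable, $R$ is
sparse, and the kernel classes of $f$ have at most two elements.

We show that each $(f,R)$ arises at most $2^j$ times. The transformation $f$
determines the unordered family of pairs $\{x_\ell,y_\ell\}$, and the set
$Q\setminus Qf=\{x_1\gamma,\dots,x_j\gamma\}$. Consider only the columns in
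this set. The first pair is the only one that none of them splits. Suppose that
the first $\ell<j$ pairs and the columns $x_1\gamma,\dots,x_{\ell-1}\gamma$
have been identified. Among the remaining pairs, the $(\ell+1)$st is the only
one split by exactly one remaining column, and that column is $x_\ell\gamma$.
By induction, $(f,R)$ determines the order of the pairs and of the columns.
Once we choose which element of each pair is $x_\ell$, it also determines
$\gamma$ and $R_0$.

By Proposition~\ref{prop:dist}, the complexity is at least
\[
(n/2)^{2j}\cdot2^{n^2-25-j(j+1)/2}\cdot4^{-j}\cdot\frac12\cdot
\frac{(n-5)!}{2}\cdot2^{-j}.
\]
Since $n^{2j}2^{-j^2/2}\ge n^{2\log n}/2$ and $2^{O(j)}=n^{O(1)}$, the result
follows.
\qed
\end{proof}

Proposition~\ref{prop:three} and Corollary~\ref{cor:all} together prove
Theorem~\ref{thm:three}.

\section{Conclusions}
\label{sec:conc}

Over two letters, the complexity of cyclic shift is asymptotic to
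$n!\,2^{n^2-n-2}$, and for large $n$ only permutation automata attain the
maximum. A third letter gains a factor $2^{n+\Theta(\log^2n)}$, after which the
size of the alphabet matters only polynomially. Our results are asymptotic: we
have not found the exact value of $\cs_2(n)$, nor the polynomial factor in
$\cs_3(n)$.

\end{document}
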